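\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|{#1}\|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}

\title{Markov--Newman Inequalities for Exponential Sums with Complex Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

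\begin{document}
\maketitle

\begin{abstract}
We find the sharp order in Markov's inequality for exponential sums with arbitrary complex exponents $|\lambda_1|\ge\dots\ge|\lambda_n|$. In the uniform norm on an interval of length $T$, the ratio $\norm{f'}/\norm{f}$ is at most
\[
(1+\eps)\Big(\frac{2n^2}{T}+4\sum_j|\Re\lambda_j|\Big)
+C_\eps\Big(\frac1T+\sum_j\frac{|\lambda_j|}{j}\Big).
\]
The constants $2$ and $4$ are best possible, and the last sum is of optimal order. For imaginary exponents, this replaces the $n^{5/2}$ of Erd\'elyi's estimate by $n^2$. On the half-line, it gives asymptotically the constant $4$ conjectured by Borwein and Erd\'elyi for Newman's inequality. The proof rests on a dimension-free improvement of Kreiss's resolvent estimate.
\end{abstract}

\section{Introduction}
We consider the scalar equation with constant coefficients
\begin{equation}\label{eq}
\prod_{j=1}^n\Big(\frac{\rd}{\rd t}-\lambda_j\Big)f=0,
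\end{equation}
where $\Lambda=(\lambda_1,\dots,\lambda_n)\in\bC^n$ is numbered so that $|\lambda_1|\ge\dots\ge|\lambda_n|$, and repetitions are allowed. Its solutions form an $n$-dimensional translation-invariant space $E(\Lambda)$. For distinct exponents they are the sums $\sum_ja_je^{\lambda_jt}$. Such sums occur in M\"untz approximation \cite{BEbook}, in the stability theory of switching systems \cite{Protasov}, and in the recovery of Fourier-sparse signals \cite{CKPS}.

Our object is the \textit{Markov constant}
\[
M(\Lambda,T):=\sup_{0\ne f\in E(\Lambda)}\frac{\norm{f'}_{[0,T]}}{\norm{f}_{[0,T]}},
\]
where $\norm{\cdot}_I$ is the uniform norm on $I$. For $T=\infty$ the supremum is taken over the solutions bounded on $[0,\infty)$. We seek estimates that assume no separation of the exponents.

The subject begins with A.~A.~Markov's theorem on algebraic polynomials, which is the case $\Lambda=0$. D.~J.~Newman \cite{Newman} found the order of $M(\Lambda,\infty)$ for real exponents. C.~Frappier \cite{Frappier} lowered Newman's constant from $11$ to $8.29$. P.~Borwein and T.~Erd\'elyi \cite{BE} extended the inequality to $L^p$ and conjectured that the best constant is $4$. Erd\'elyi \cite{Erdelyi2007} later determined the order on finite intervals, again for real exponents. Less is known off the real line. On the half-line, the $L^2$ problem can be treated by orthogonal M\"untz--Legendre functions \cite{BEZ}. On a finite interval, Erd\'elyi \cite{Erdelyi2017} proved a uniform estimate for imaginary exponents which contains $n^{5/2}$, whereas polynomials require only $n^2$. More recently, R.~Zhang \cite{Zhang} obtained Chebyshev-type bounds for the growth of such sums outside the interval.

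This leaves two questions which, to our knowledge, have remained open. Does Markov's factor $n^2$ suffice for all complex exponents? And how do the imaginary parts enter? Bernstein's inequality suggests their maximum, Newman's inequality suggests their sum, and Erd\'elyi's estimate contains their Euclidean norm.

The difficulty is that the finite-interval theory for real exponents uses Descartes' rule of signs, which fails for oscillating sums. An estimate through $L^2$ remains available, but passing to the uniform norm costs a power of $n$.

We answer both questions. The factor $2n^2/T$ persists asymptotically, and the oscillation costs $\sum_j|\lambda_j|/j$, which is none of the three candidates above. We follow the idea of Z.~Jin and R.~Li \cite{JinLi} in their study of hyperbolic relaxation: sharpen Kreiss's resolvent estimate by using the location of the spectrum, and only then invert the Laplace transform. We apply it to differentiation on $E(\Lambda)$. This requires a form of the sharpened estimate that is independent of the dimension, and a substitute for Kreiss's condition on a finite interval.

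\Cref{sec:pre} describes the resolvent estimates, recalls the known inequalities, and states the main result. \Cref{sec:proof} contains its proof, and \Cref{sec:concl} concludes. Appendix~\ref{app} proves the dimension-free resolvent estimate. It also removes a factor $\sqrt n$ from the resolvent bounds of Davies--Simon and Zarouf for power-bounded matrices.

\section{Preliminaries}\label{sec:pre}
We first discuss Kreiss's resolvent condition and then the inequalities of Markov and Newman. Throughout, $z=x+iy$. The letters $C$ and $c$ denote positive absolute constants that may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$.

\subsection{Kreiss resolvent estimates}
If a matrix $A$ satisfies $\norm{e^{tA}}\le K$ for $t\ge0$, the Laplace transform gives Kreiss's condition
\begin{equation}\label{eq:kreiss}
\norm{(zI-A)^{-1}}\le K/x,\qquad x>0.
\end{equation}
This bound degenerates along the whole imaginary axis, even far from the eigenvalues. In a fixed dimension it can be improved.

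\begin{theorem}[Jin and Li \cite{JinLi}]\label{thm:JL}
Let $\cF\subset\bC^{n\times n}$ be such that $\norm{e^{tA}}$ is bounded uniformly in $A\in\cF$ and $t\ge0$. Then there is a constant $K_\cF$ with
\[
\norm{(zI-A)^{-1}}\le \frac{K_\cF}{\dist(z,\spec A)},\qquad A\in\cF,\quad x>0 .
\]
\end{theorem}

To see why an improvement of this kind matters here, let $D=\rd/\rd t$ act on $E(\Lambda)$. For $f\in E(\Lambda)$, put
\[
F_t(z):=\big((z-D)^{-1}f\big)(t),\qquad Q(z):=\prod_{j=1}^n(z-\lambda_j).
\]
Since $Q(D)=0$, the function $QF_t$ is a polynomial of degree less than $n$. Integrating $\partial_t(e^{-zt}F_t(z))=-e^{-zt}f(t)$ gives
\begin{equation}\label{eq:laplace}
F_0(z)-e^{-z}F_1(z)=\int_0^1e^{-zt}f(t)\,\rd t,
\end{equation}
and Cauchy's formula for $e^{tD}$ gives
\begin{equation}\label{eq:inverse}
f(t)=\frac1{2\pi i}\oint_{|z|=r}e^{zt}F_0(z)\,\rd z,\qquad t\in\bC,\quad r>|\lambda_1|.
\end{equation}
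If $|f|\le1$ on the whole half-line, then $|F_0(z)|\le1/x$ for $x>0$. This says nothing about the left half of the contour in \eqref{eq:inverse}. We must carry the estimate across the imaginary axis, and we cannot afford a constant that depends on $n$, as $K_\cF$ does.

The following theorem does this. The function $v$ in it plays the role of the modulus of a rational function whose poles have been spread over the imaginary axis according to a measure $\nu$.

\begin{theorem}\label{thm:IK}
Let $\nu$ be a finite positive measure on $\bR$ with bounded density and $\int\log(1+|\eta|)\,\rd\nu(\eta)<\infty$. Put $N(r):=\nu(\{|\eta|\ge r\})$. Let $P$ be a polynomial such that
\[
v(z):=|P(z)|\exp\Big(-\int\log|z-i\eta|\,\rd\nu(\eta)\Big)
\]
is bounded on $\bC$ and satisfies $v(z)\le K/x$ for $x>0$. Suppose that $R>0$, $\gamma\ge1$, and the density of $\nu$ is at most $\gamma/R$ on $\{|\eta|\ge R/2\}$. Then
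\[
v(z)\le\frac{CK\gamma}{R}\exp\Big(\frac CR\int_0^R\log(1+N(r))\,\rd r\Big),\qquad |z|\ge R.
\]
\end{theorem}

We postpone the proof to Appendix~\ref{app}.

\begin{remark}
Jin and Li derive \Cref{thm:JL} from the triangular form in the Kreiss matrix theorem. For power-bounded matrices, bounds by the distance to the spectrum go back to \cite{DS,Zarouf}. Our proof instead moves the poles into the region where \eqref{eq:kreiss} applies and uses the maximum principle. The number of poles then enters only through its logarithm. The use of Blaschke factors and contour integrals for derivative bounds is due to Newman \cite{Newman}.
\end{remark}

\subsection{Markov--Newman inequalities}
Two quantities measure the size of the exponents.

\begin{definition}
The \textit{total damping} and the \textit{Matsaev norm} of $\Lambda$ are
\[
S=S(\Lambda):=\sum_{j=1}^n|\Re\lambda_j|,\qquad
\omega=\omega(\Lambda):=\sum_{j=1}^n\frac{|\lambda_j|}{j}.
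\]
\end{definition}

The second name comes from the theory of operator ideals. Clearly
\begin{equation}\label{eq:omega}
|\lambda_1|\le\omega\le\min\Big\{(1+\log n)|\lambda_1|,\ \frac{\pi}{\sqrt6}\Big(\sum_j|\lambda_j|^2\Big)^{1/2}\Big\}.
\end{equation}
We record the earlier results for comparison. They are not used in the proofs.

\begin{proposition}\label{prop:known}
Let $n\ge2$, and let the exponents be distinct.
\begin{enumerate}
\item If all $\lambda_j\le0$, then $\frac23S\le M(\Lambda,\infty)\le8.29\,S$ \cite{Newman,Frappier}.
\item If all $\lambda_j$ are real, then $M(\Lambda,1)\asymp n^2+S$ \cite{Erdelyi2007}.
\item If all $\lambda_j$ are imaginary, then $M(\Lambda,1)\le C\big(n^5+\sum_j|\lambda_j|^2\big)^{1/2}$ \cite{Erdelyi2017}.
\end{enumerate}
\end{proposition}

We can now state the main theorem.

\begin{theorem}\label{thm}
For every $\eps>0$ there is a constant $C_\eps$ such that
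\begin{equation}\label{eq:main}
M(\Lambda,T)\le(1+\eps)\Big(\frac{2n^2}{T}+4S\Big)+C_\eps\Big(\frac1T+\omega\Big)
\end{equation}
for all $n\ge1$, $\Lambda\in\bC^n$ and $0<T<\infty$. Neither $2$ nor $4$ can be replaced by a smaller number. Moreover, the following statements hold for $n\ge2$.
\begin{enumerate}
\item If $r_1\ge\dots\ge r_n>0$ and $r_1\le S_0\le\sum_jr_j$, then
\[
\sup\big\{M(\Lambda,T):|\lambda_j|\le r_j\text{ for all }j,\ S(\Lambda)\le S_0\big\}
\asymp\frac{n^2}{T}+S_0+\sum_{j=1}^n\frac{r_j}{j}.
\]
\item If $0<\rho T\le e^{\sqrt n}$, then
\[
\sup\big\{M(\Lambda,T):\lambda_j\in[-i\rho,i\rho]\text{ for all }j\big\}\asymp\frac{n^2}{T}+\rho\log n .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
For $1\le p\le\infty$ and $f\in E(\Lambda)$,
\begin{equation}\label{eq:Lp}
\norm{f'}_{L^p(0,T)}\le C\Big(\frac{n^2}{T}+S+\omega\Big)\norm{f}_{L^p(0,T)}.
\end{equation}
If all $\Re\lambda_j\le0$, then $M(\Lambda,\infty)\le(4+\eps)S+C_\eps\omega$. Along any sequence of such $\Lambda$ with $\omega/S\to0$,
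\begin{equation}\label{eq:four}
M(\Lambda,\infty)/S\longrightarrow4 .
\end{equation}
\end{corollary}

\begin{remark}
For real exponents $\omega\le S$, so \eqref{eq:main} extends the upper bound of \cite{Erdelyi2007} to the complex plane. For imaginary exponents, \eqref{eq:omega} shows that it improves the order of both terms in the third part of \Cref{prop:known}.
\end{remark}

\begin{remark}
For real exponents, $\omega\le(1+\log m)|\lambda_1|+S/m$ for every integer $m\ge1$. Hence \eqref{eq:four} holds whenever $|\lambda_1|/S\to0$, and both of Newman's constants then become $4+o(1)$. This is the asymptotic form of the conjecture of Borwein and Erd\'elyi. We do not prove their inequality $M(\Lambda,\infty)\le4S$ for every individual $\Lambda$.
\end{remark}

\section{Proof of \Cref{thm}}\label{sec:proof}

\subsection{Basic ideas in the proof}
A sum bounded on $[0,1]$ may grow quickly outside it, so $F_0$ need not satisfy Kreiss's condition. What is available is \eqref{eq:laplace}, which controls $F_0$ by $F_1$ in the right half-plane and $F_1$ by $F_0$ in the left half-plane. We close this pair of estimates with a weight $e^{-U}$. The weight is a product of $n$ elementary factors, each of which spreads one pole over the imaginary axis. It satisfies $U(z)\le(1+o(1))(n^2+2S)/|z|$ for large $z$, and $|F_0|e^{-U}$ obeys Kreiss's condition.

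\Cref{thm:IK} then bounds $F_0$ on whole circles by a multiple of $e^{\sigma/|z|}$, where $\sigma$ is close to $n^2+2S$ plus a multiple of $\omega$. By \eqref{eq:inverse}, $f$ grows at most like $e^{2\sqrt{\sigma|t|}}$ near $0$. Thus $f(\zeta^2/4\sigma)$ behaves like a bounded function of exponential type $1$, and Bernstein's inequality bounds $|f'(0)|$ by about $2\sigma$.

To show that $\omega$ is needed, we construct a steep function whose Laplace transform has cuts very close to the imaginary axis. We then replace the cuts by randomly placed poles. \Cref{fig} shows how the steps depend on one another.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={draw,rectangle,align=center,font=\small}]
\node (a) at (-4,3) {\Cref{lem:elem,lem:weight}\\ The weight};
\node (b) at (0,3) {\Cref{lem:kreiss}\\ Weighted Kreiss bound};
\node (c) at (-4,1.5) {\Cref{thm:IK}\\ Improved estimate};
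\node (d) at (0,1.5) {\Cref{lem:growth}\\ Complex growth};
\node (e) at (-4,0) {\Cref{lem:bern}\\ Local Bernstein};
\node (f) at (0,0) {\Cref{thm}};
\node (g) at (3.6,0) {\Cref{lem:lowS,lem:lowomega}\\ Lower bounds};
\draw[->,thick] (a)--(b); \draw[->,thick] (b)--(d);
\draw[->,thick] (c)--(d); \draw[->,thick] (d)--(f);
\draw[->,thick] (e)--(f); \draw[->,thick] (g)--(f);
\end{tikzpicture}
\caption{Structure of the proof}\label{fig}
\end{figure}

\subsection{Basic estimates of an elementary function}
For $\Re w\ge0$, let $\vartheta=\sqrt{1+w^2}$ be the continuous branch that equals $1$ at $w=0$. Then $\Re\vartheta\ge0$. Define
\[
\Psi(w):=\log(1+\vartheta)+w-\vartheta,\qquad \cU(w):=\Re\Psi(w)-\log|w|.
\]
This choice is suggested by Debye's asymptotics for Bessel functions, which govern the case $\Lambda=0$.

\begin{lemma}\label{lem:elem}
The derivative $\Psi'$ is continuous on $\Re w\ge0$, and there
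\begin{gather*}
0\le\Re\Psi'(w)\le\min\Big\{1,\frac{1+\Re w}{|w|^2}\Big\},\qquad \cU(w)\ge0,\\
\cU(w)\le\frac1{2|w|}+\frac{C}{|w|^3}\quad\text{if }|w|\ge2.
\end{gather*}
\end{lemma}

\begin{proof}
Differentiation gives
\[
\Psi'(w)=1-\frac{w}{1+\vartheta}=\frac1w+1-\sqrt{1+w^{-2}},
\]
where the last root has nonnegative real part. So $\Psi'$ is bounded and continuous. On the imaginary axis, $\Re\Psi'(iy)$ equals $1$ for $|y|\le1$ and $1-\sqrt{1-y^{-2}}$ for $|y|>1$. The maximum principle yields $0\le\Re\Psi'\le1$. The other bound on $\Re\Psi'$ follows from $|1-\sqrt{1+\xi}|\le|\xi|$.

The function $\Psi(w)-\log w$ vanishes at infinity, and its derivative is $-\frac12w^{-2}+O(|w|^{-4})$ for $|w|\ge2$. Integration along a ray gives the upper bound for $\cU$. Finally, $\cU(iy)=0$ for $|y|\ge1$, while
\[
\cU(iy)=\tfrac12\log\frac{1+\vartheta}{1-\vartheta}-\vartheta\ge0\qquad(0<|y|<1).
\]
Since $\cU\to+\infty$ at $0$ and $\cU\to0$ at infinity, the minimum principle gives $\cU\ge0$.
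\end{proof}

Fix $0<\delta\le1/10$. Write $\lambda_j=\alpha_j+i\beta_j$, and set
\[
a:=2(1+\delta)n,\qquad w_j(z):=|x|+|\alpha_j|+i(y-\beta_j).
\]
The weight is defined by
\[
V(z):=\sum_{j=1}^n\Big(\Re\Psi\big(w_j(z)/a\big)+\log a\Big),\qquad U:=V-\log|Q|.
\]

\begin{lemma}\label{lem:weight}
We have
\begin{equation}\label{eq:U}
0\le U(z)\le\sum_{j=1}^n\Big(\cU\big(w_j(z)/a\big)+\frac{2|\alpha_j|}{|z-\lambda_j|}\Big),
\qquad |w_j(z)|\ge|z-\lambda_j|.
\end{equation}
Up to an additive constant, $V(z)=\int\log|z-i\eta|\,\rd\nu(\eta)$, where the density of $\nu$ is a sum of $n$ probability densities $p_j$ satisfying
\begin{equation}\label{eq:p}
p_j(\eta)\le\min\Big\{\frac1{\pi a},\ \frac{a+|\alpha_j|}{\pi(\eta-\beta_j)^2}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
The $j$th term of $U$ is $\cU(w_j/a)+\log(|w_j|/|z-\lambda_j|)$, and
\[
|z-\lambda_j|\le|w_j|\le|z-\lambda_j|+2|\alpha_j|.
\]
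This gives \eqref{eq:U}.

The $j$th term $V_j$ of $V$ is even in $x$, harmonic for $x\ne0$, and $C^1$ up to the axis from each side. Its Laplacian is therefore the jump of $\partial_xV_j$ across the axis, which is $2\pi p_j(y)\,\rd y$ with
\[
p_j(y):=\frac1{\pi a}\Re\Psi'\big(w_j(iy)/a\big).
\]
\Cref{lem:elem} gives $p_j\ge0$ and \eqref{eq:p}. The difference $V_j(z)-\int\log|z-i\eta|\,p_j(\eta)\,\rd\eta$ is harmonic on $\bC$ and $O(\log|z|)$ at infinity, so it is constant. Since $V_j(x)=\log x+o(1)$ as $x\to+\infty$, we get $\int p_j=1$.
\end{proof}

\subsection{Weighted Kreiss condition on an interval}
The parameter $a$ was chosen so that the density of $\nu$ stays slightly below $1/(2\pi)$. This is what closes the two estimates contained in \eqref{eq:laplace}.

\begin{lemma}\label{lem:kreiss}
Let $f\in E(\Lambda)$ with $\norm{f}_{[0,1]}\le1$. Then $v_0:=|F_0|e^{-U}$ is bounded on $\bC$, and
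\[
v_0(z)\le\frac{C}{\delta x},\qquad x>0.
\]
\end{lemma}

\begin{proof}
For $t=0,1$, the function $v_t:=|QF_t|e^{-V}$ is continuous on $\bC$ and tends to $0$ at infinity. Its logarithm is subharmonic off the imaginary axis. Hence $m:=\max_\bC\max\{v_0,v_1\}$ is attained at a point $z_0$ of that axis. We may assume $m>0$. From \eqref{eq:laplace} and $U\ge0$,
\begin{equation}\label{eq:pair}
v_0(z)\le me^{-x}+\min\{1,1/x\}\quad(x>0),\qquad v_1(z)\le me^{x}+1\quad(x<0).
\end{equation}

Suppose that $v_0(z_0)=m$, and let $x^+=\max\{x,0\}$. The Laplacian of $x^+$ is length measure on the axis, and that of $V$ has density at most $2n/a=1/(1+\delta)$ there. Thus
\[
u:=\log v_0+\frac{x^+}{1+\delta}
\]
is subharmonic on all of $\bC$. On the circle $|z-z_0|=1$, we use $v_0\le m$ for $x\le0$ and \eqref{eq:pair} for $x>0$ to obtain
\[
u\le\log m+\frac em-\frac{\delta}{1+\delta}\,x^+ .
\]
The mean of $x^+$ on this circle is $1/\pi$, and $u(z_0)=\log m$. The sub-mean value inequality therefore gives $m\le e\pi(1+\delta)/\delta$.

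If instead $v_1(z_0)=m$, the same argument applies with $v_1$ and $(-x)^+$. In both cases the claim follows from \eqref{eq:pair} and $e^{-x}\le1/x$.
\end{proof}

\subsection{Growth estimate in the complex plane}
We now improve the bound of \Cref{lem:kreiss} and invert the Laplace transform.

\begin{lemma}\label{lem:growth}
Let $0<\delta\le1/10$, let $f\in E(\Lambda)$ with $\norm{f}_{[0,T]}\le1$, and let
\[
\sigma\ge\frac{n^2}{T}+2S+\delta^{-2}\Big(\omega+\frac nT\Big).
\]
Then $\tau:=1/(\delta^2\sigma)\le T$, and
\[
|f(t)|\le\delta^{-C}\exp\big(2\sqrt{\sigma|t|}\big),\qquad t\in\bC,\quad|t|\le\tau .
\]
\end{lemma}

\begin{proof}
The bound on $\tau$ is immediate. By scaling we take $T=1$. Put $R:=\delta\sigma$, so that
\[
|\lambda_j|\le\omega\le\delta R,\qquad a\le3\delta R,\qquad\sum_j(a+|\alpha_j|)\le3\sigma .
\]

We check the remaining hypotheses of \Cref{thm:IK} for $v_0$. If $|\eta|\ge2|\lambda_j|$, then \eqref{eq:p} gives $p_j(\eta)\le C(a+|\alpha_j|)/\eta^2$. So the density of $\nu$ on $\{|\eta|\ge R/2\}$ is at most $C\sigma/R^2$, and we may take $\gamma=C/\delta$. The same bound, with $\int p_j=1$, gives
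\[
N(r)\le n(r/2)+C\sigma/r,\qquad n(r):=\#\{j:|\lambda_j|>r\}.
\]
The Matsaev norm enters through
\[
\int_0^\infty\log(1+n(r))\,\rd r=\sum_j|\lambda_j|\log\frac{j+1}{j}\le\omega .
\]
Consequently
\[
\frac1R\int_0^R\log(1+N(r))\,\rd r\le\frac{2\omega}{R}+\int_0^1\log\Big(1+\frac{C}{\delta u}\Big)\rd u\le C\log\frac1\delta .
\]
\Cref{thm:IK} and \Cref{lem:kreiss} now yield $v_0(z)\le\delta^{-C}/\sigma$ for $|z|\ge R$.

For such $z$ we have $|w_j|\ge|z-\lambda_j|\ge(1-\delta)|z|$, and hence $a/|w_j|\le4\delta$. By \eqref{eq:U} and \Cref{lem:elem},
\[
U(z)\le(1+C\delta)\frac{n^2+2S}{|z|}\le\frac{\sigma}{|z|}+C .
\]
Thus $|F_0(z)|\le\delta^{-C}\sigma^{-1}e^{\sigma/|z|}$ for $|z|\ge R$. By \eqref{eq:inverse},
\[
|f(t)|\le\delta^{-C}\exp\big(r|t|+\sigma/r\big),\qquad R\le r\le\sigma .
\]
Take $r=\sqrt{\sigma/|t|}$ if $1/\sigma\le|t|\le\tau$, and $r=\sigma$ if $|t|<1/\sigma$.
\end{proof}

\subsection{Local Bernstein inequality}
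We use two classical facts. The first is Bernstein's inequality: if $g$ is entire and $|g(\zeta)|\le e^{b|\Im\zeta|}$, then $|g^{(k)}(0)|\le b^k$. The second is the two-constants estimate in the upper half-disk of radius $r$. If $u$ is subharmonic there, with boundary values at most $0$ on the diameter and at most $b\ge0$ on the arc, then
\begin{equation}\label{eq:two}
u(\zeta)\le Cb\,\frac{\Im\zeta}{r},\qquad|\zeta|\le r/2 .
\end{equation}
Together they remove the factor $\delta^{-C}$ in \Cref{lem:growth}.

\begin{lemma}\label{lem:bern}
Fix $B\ge1$ and $\eps>0$. For all sufficiently large $L$, every entire function $g$ with $\norm{g}_{[-L,L]}\le1$ and $|g(\zeta)|\le L^Be^{|\zeta|}$ for $|\zeta|\le L$ satisfies $|g''(0)|\le1+\eps$.
\end{lemma}

\begin{proof}
Consider $u=\log|g|-\Im\zeta-B\log L$ on the part of the disk $|\zeta|\le L$ in the first quadrant. It is at most $0$ on the two radii and at most $L$ on the arc. Applying \eqref{eq:two} in the variable $\zeta^2$ gives $u\le C$ for $|\zeta|\le\sqrt L$. The other quadrants are treated in the same way, so
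\[
\log|g(\zeta)|-|\Im\zeta|\le CB\log L,\qquad|\zeta|\le\sqrt L.
\]
The left side is at most $0$ on the real diameter. A second application of \eqref{eq:two}, in each half-disk of radius $\sqrt L$, gives
\[
\log|g(\zeta)|\le\Big(1+\frac{CB\log L}{\sqrt L}\Big)|\Im\zeta|,\qquad|\zeta|\le\tfrac12\sqrt L .
\]
If the lemma failed along a sequence $L\to\infty$, Montel's theorem would give an entire limit with $|g(\zeta)|\le e^{|\Im\zeta|}$ and $|g''(0)|\ge1+\eps$. This contradicts Bernstein's inequality.
\end{proof}

\subsection{Lower bounds}
Both examples below are bounded on the half-line and steep at $0$. They therefore bound $M(\Lambda,T)$ from below for every $T$. The first uses the reproducing kernel from the $L^2$ theory; compare \cite{BEZ}.

\begin{lemma}\label{lem:lowS}
If all $\Re\lambda_j<0$, then some nonzero $q\in E(\Lambda)$ satisfies $|q'(0)|\ge S\norm{q}_{[0,\infty)}$.
\end{lemma}

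\begin{proof}
Regard $E(\Lambda)$ as a subspace of $L^2(0,\infty)$, with orthonormal basis $(\phi_j)$. Let $q\in E(\Lambda)$ represent evaluation at $0$. Then
\[
q(0)=\norm{q}_2^2=\sum_j|\phi_j(0)|^2=-2\Re\sum_j\langle\phi_j',\phi_j\rangle=-2\Re\operatorname{tr}D=2S.
\]
For $t\ge0$ we have $|q(t)|=|\langle q(\cdot+t),q\rangle|\le2S$. Finally, $\Re q'(0)=\Re\langle q',q\rangle=-q(0)^2/2=-2S^2$.
\end{proof}

The second example uses Maurey's empirical method. Random spectra near the boundary were used for a related purpose by Gluskin, Meyer and Pajor \cite{GMP}.

\begin{lemma}\label{lem:lowomega}
Let $r_1\ge\dots\ge r_n>0$. There exist $\Lambda$ with $|\lambda_j|\le r_j$ and $S(\Lambda)\le r_1$, and a nonzero bounded $f\in E(\Lambda)$, such that
\[
|f'(0)|\ge c\Big(\sum_j\frac{r_j}{j}\Big)\norm{f}_{[0,\infty)}.
\]
If $0<\rho T\le e^{\sqrt n}$, there is also a $\Lambda$ with entries in $[-i\rho,i\rho]$ and $M(\Lambda,T)\ge c\rho\log n$.
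\end{lemma}

\begin{proof}
Scale so that $r_1=1$. Let $n_k$ be the number of indices $j$ with $4^{-k-1}<r_j\le4^{-k}$. Below, $k$ and $l$ run over the integers for which this number is positive. Set
\[
\ell_k:=4^{-k-3},\qquad\kappa_k:=\frac{1+\log n_k}{4},\qquad
s:=\frac12\sum_k\kappa_k\ell_k,\qquad d_k:=\frac{\ell_k^2}{sn_k}.
\]
Then $\sum_jr_j/j\le\sum_k4^{-k}(1+\log n_k)=512\,s$. If $s$ is below a fixed absolute constant, take $\Lambda=(i,0,\dots,0)$ and $f=e^{it}$. We may therefore assume that $s$ is large.

\emph{A function with continuous spectrum.}
Let $\Gamma_k$ be the vertical segment with center $c_k=-d_k+8i\ell_k$ and length $2\ell_k$. Its points have modulus at most $10\ell_k<4^{-k-1}$. Define the analytic function $\zeta_k$ on $\bC\setminus\Gamma_k$ by
\[
z-c_k=\frac{\ell_k}{2}\Big(\frac1{\zeta_k}-\zeta_k\Big),\qquad|\zeta_k|<1 .
\]
This equation implies
\begin{equation}\label{eq:zeta}
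|\zeta_k|\le\frac{\ell_k}{|z-c_k|},\qquad
\Re\zeta_k=\frac{2|\zeta_k|^2\,\Re(z-c_k)}{\ell_k(1-|\zeta_k|^2)},
\end{equation}
and $\zeta_k=\ell_k/(2z)+O(\ell_k^2/|z|^2)$ for $|z|\ge1$. Put
\[
b:=\sum_k\kappa_k\zeta_k,\qquad G:=1-e^{-b},\qquad q(t):=\frac1{2\pi i}\oint_{|z|=1}e^{zt}G(z)\,\rd z .
\]
Then $G$ is the Laplace transform of $q$. Since $b=s/z+O(s/|z|^2)$ for $|z|\ge1$, the first two Laurent coefficients of $G$ give
\[
q(0)=s,\qquad q'(0)=-s^2/2+O(s).
\]

For $x>0$ we have $\Re b\ge0$, so $|G|\le2$. Combined with the expansion of $b$ for $|z|\ge s$, this gives
\[
|G(z)|\le C\min\{1,s/|z|\},\qquad|zG(z)-s|\le Cs\min\{1,s/|z|\}\qquad(x>0).
\]
By Plancherel's theorem, $\norm{q}_2^2\le Cs$ and $\norm{q'}_2^2\le Cs^3$ on $(0,\infty)$. Hence
\[
\norm{q}_{[0,\infty)}\le(2\norm{q}_2\norm{q'}_2)^{1/2}\le Cs.
\]

If $z\in\Gamma_l$ and $k\ne l$, then $|z-c_k|\ge5\max\{\ell_k,\ell_l\}$ and $\Re(z-c_k)\ge-d_l$. By \eqref{eq:zeta}, $\Re\zeta_k(z)\ge-\ell_kd_l/(12\ell_l^2)$. It follows that $\Re b\ge-\kappa_l-1$ on both sides of $\Gamma_l$. Shrinking the contour onto the segments, we obtain complex measures $\mu_k$ with
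\[
q(t)=\sum_k\int_{\Gamma_k}e^{zt}\,\rd\mu_k(z),\qquad\norm{\mu_k}\le C\ell_kn_k^{1/4}.
\]

\emph{Sampling the spectrum.}
Choose $n_k$ independent points of $\Gamma_k$ with law $|\mu_k|/\norm{\mu_k}$. Give each the weight $\norm{\mu_k}/n_k$ times the phase of $\mu_k$ at that point. The resulting random measure $\tilde\mu_k$ has mean $\mu_k$. Given any $m$ functions bounded by $1$ on $\Gamma_k$, Hoeffding's inequality and a union bound provide a choice of points for which all their integrals against $\tilde\mu_k-\mu_k$ have modulus at most
\[
C\norm{\mu_k}\sqrt{\log(2m)/n_k}.
\]
Apply this to $z/(10\ell_k)$ and to the functions $e^{zt}$, where $t$ runs over the multiples of $1/(n_k\ell_k)$ in $[0,n_k/d_k]$. Here $m\le2+n_k^3s/\ell_k$.

The error $e_k(t):=\int e^{zt}\,\rd(\tilde\mu_k-\mu_k)$ satisfies $|e_k'(t)|\le20\ell_k\norm{\mu_k}$ for $t\ge0$, and $|e_k(t)|\le2e^{-n_k}\norm{\mu_k}$ for $t\ge n_k/d_k$. Therefore
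\[
\norm{e_k}_{[0,\infty)}+|e_k'(0)|\le C\ell_kn_k^{-1/4}\sqrt{\log(n_ks/\ell_k)}\le C\sqrt{s\ell_k}.
\]
These bounds sum to at most $C\sqrt s$. Let $\Lambda$ consist of all the sampled points. Then $|\lambda_j|\le r_j$ and $S(\Lambda)=\sum_kn_kd_k\le1$. The function $f:=q+\sum_ke_k$ lies in $E(\Lambda)$ and satisfies
\[
\norm{f}_{[0,\infty)}\le Cs,\qquad |f'(0)|\ge s^2/2-Cs.
\]
This proves the first claim.

For the second claim, scale to $\rho=1$ and take all $r_j=1$. There is then one segment, and $s\asymp1+\log n$. Repeat the construction with $d_0=0$, using the multiples of $1/(n\ell_0)$ in $[0,T]$. The estimates for $q$ are unchanged. Now $\log(2m)\le C\sqrt n$, so $\norm{e_0}_{[0,T]}+|e_0'(0)|\le C$. The conclusion follows as before.
\end{proof}

\subsection{Markov estimate and its sharpness}
It remains to combine the lemmas.

\begin{proof}[Proof of \Cref{thm}]
Let $\norm{f}_{[0,T]}\le1$ and $t_0\in[0,T]$. Reflection replaces $\Lambda$ by $-\Lambda$ and preserves $S$ and $\omega$, so we may assume $t_0\le T/2$. Let $\delta$ be small in terms of $\eps$.

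Suppose first that $t_0\le\delta T$. Apply \Cref{lem:growth} to $f(t_0+\cdot)$ on an interval of length $T':=(1-\delta)T$, with
\[
\sigma=\frac{n^2}{T'}+2S+\delta^{-2}\Big(\omega+\frac{n}{T'}\Big).
\]
The function $g(\zeta):=f(t_0+\zeta^2/(4\sigma))$ satisfies the hypotheses of \Cref{lem:bern} with $L=1/\delta$ and an absolute $B$. Hence
\[
|f'(t_0)|=2\sigma|g''(0)|\le2(1+\eps)\sigma .
\]

Suppose next that $\delta T<t_0\le T/2$. Apply \Cref{lem:growth} to $f(t_0+\cdot)$ on an interval of length $T/2$, with
\[
\sigma=\frac{2n^2}{T}+2S+\delta^{-2}\omega+\delta^{-3}\frac nT .
\]
Then $\tau\le\delta T$. So $|f(t_0+t)|\le e^{C/\delta}$ on the disk $|t|\le\tau$, and $|f(t_0+t)|\le1$ on its real diameter. By \eqref{eq:two}, $|f(t_0+t)|\le C$ for $|t|\le\delta\tau$. Cauchy's estimate gives
\[
|f'(t_0)|\le\frac{C}{\delta\tau}=C\delta\sigma\le\sigma .
\]
Since $\delta^{-3}n\le\delta n^2+\delta^{-7}$, the two cases give \eqref{eq:main} after renaming $\eps$.

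For $\Lambda=0$, the Chebyshev polynomial of degree $n-1$ on $[0,T]$ gives
\begin{equation}\label{eq:cheb}
M(0,T)\ge2(n-1)^2/T.
\end{equation}
So the constant $2$ cannot be lowered. For $\Lambda=(-m,\dots,-1,0)$, the function $\cos(m\arccos(2e^{-t}-1))$ gives $M(\Lambda,T)\ge2m^2$. With $T=m$ we have $S\sim m^2/2$ and $n^2/T+\omega=O(m\log m)$. So the constant $4$ cannot be lowered.

The upper bounds in statements 1 and 2 follow from \eqref{eq:main} and \eqref{eq:omega}. For the lower bounds it suffices to treat each term separately. The term $n^2/T$ comes from \eqref{eq:cheb}. The term $S_0$ comes from \Cref{lem:lowS} with $\lambda_j=-S_0r_j/\sum_lr_l$. The terms $\sum_jr_j/j$ and $\rho\log n$ come from \Cref{lem:lowomega}.
\end{proof}

\begin{proof}[Proof of \Cref{cor}]
By the Hahn--Banach theorem, there is a measure $\mu$ on $[0,T/2]$ with $\norm{\mu}\le M(\Lambda,T/2)$ that represents $f\mapsto f'(0)$ on $E(\Lambda)$. Translation invariance gives $f'(t)=\int f(t+u)\,\rd\mu(u)$. Minkowski's inequality bounds $f'$ in $L^p(0,T/2)$, and reflection handles $(T/2,T)$. This proves \eqref{eq:Lp}. Letting $T\to\infty$ in \eqref{eq:main} gives the upper bound on the half-line.

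For the lower bound in \eqref{eq:four}, take a sequence $\Lambda_m$, scaled so that $S=1/2$ and $\omega\to0$. Deleting the imaginary exponents preserves $S$ and increases neither $\omega$ nor $M$. So we may assume that all $\Re\lambda_j<0$.

Let $H^2$ be the Hardy space of the right half-plane. The Laplace transform maps $E(\Lambda_m)\subset L^2(0,\infty)$ onto $H^2\ominus B_mH^2$, where
\[
B_m(z)=\prod_j\Big(1+\frac{2\Re\lambda_j}{z-\lambda_j}\Big)\longrightarrow e^{-1/z}\qquad(z\ne0).
\]
The orthogonal projection of $H^2$ onto this space is $I-B_m\Pi\overline{B_m}$, where $\Pi$ projects $L^2(i\bR)$ onto $H^2$. By dominated convergence, these projections tend strongly to the projection onto $H^2\ominus e^{-1/z}H^2$.

For $0<\eps<1$, let
\[
h(t):=\cos\big(2(1-\eps)\sqrt t\big)\Big(\frac{\sin\eps\sqrt t}{\eps\sqrt t}\Big)^2 .
\]
Then $h\in L^2(0,\infty)$, $\norm{h}_{[0,\infty)}=1$, and $|h'(0)|\ge2(1-\eps)^2$. Bernstein's inequality for $h(\zeta^2)$ gives
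\[
|h^{(k)}(0)|\le\frac{4^kk!}{(2k)!}\le\frac{2k+1}{k!}.
\]
If $\hat h$ is the Laplace transform of $h$, it follows that $\hat h(1/w)/w=\sum_kh^{(k)}(0)w^k$ is entire of exponential type at most $1$. The substitution $\hat h\mapsto\hat h(1/w)/w$ is unitary on $H^2$. By the Paley--Wiener theorem, $\hat h(1/w)/w$ is orthogonal to $e^{-w}H^2$. Hence $\hat h$ is orthogonal to $e^{-1/z}H^2$.

The orthogonal projections $h_m$ of $h$ onto $E(\Lambda_m)$ therefore converge to $h$ in $L^2$. By \eqref{eq:Lp} with $T\to\infty$, their first three derivatives are bounded in $L^2$. Interpolation and Sobolev embedding show that $h_m\to h$ and $h_m'\to h'$ uniformly on $[0,\infty)$. Thus $\liminf M(\Lambda_m,\infty)\ge2(1-\eps)^2=4S(1-\eps)^2$, and we let $\eps\to0$.
\end{proof}

\section{Conclusions}\label{sec:concl}
Three effects govern the Markov constant of an exponential sum. Clustering of the exponents costs $2n^2/T$, as for polynomials. Damping costs $4\sum_j|\Re\lambda_j|$. Oscillation costs a multiple of $\sum_j|\lambda_j|/j$. The first two constants are asymptotically exact, and the third term has the correct order.

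The method was to improve a Kreiss-type estimate using the spectrum before inverting the Laplace transform. Its output is asymptotic in nature, and we have not made $C_\eps$ explicit. In particular, the exact form of the Borwein--Erd\'elyi conjecture is not decided here.

\appendix
\section{Discussions of \Cref{thm:IK}}\label{app}
We prove \Cref{thm:IK} and then apply the same displacement of poles to matrices.

\subsection{Proof of \Cref{thm:IK}}
Since $\nu$ has no atoms, $N$ is continuous and nonincreasing, and
\begin{equation}\label{eq:N}
\int\frac{\rd\nu(\eta)}{(1+N(|\eta|))^2}=\int_0^{\nu(\bR)}\frac{\rd u}{(1+u)^2}\le1 .
\end{equation}
Write $\cL:=R^{-1}\int_0^R\log(1+N(r))\,\rd r$. Define the continuous nondecreasing functions
\[
h(r):=\frac{\min\{r,R\}}{\gamma(1+N(r))^2},\qquad k(r):=\min\{1,r/R\}\,h(r/2),
\]
and the domain $\Omega:=\{z:x<k(|y|)\}$. They satisfy
\begin{equation}\label{eq:k}
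\frac{R\min\{1,r/R\}^2}{2\gamma(1+N(r/2))^2}\le k(r)\le\min\Big\{\frac r2,\frac{r^2}{2R}\Big\}.
\end{equation}

\emph{Moving the poles.}
The points $z_\eta:=2h(|\eta|)+i\eta$ lie outside $\Omega$. Hence
\[
u:=\log v+W,\qquad W(z):=\int\log\frac{|z-i\eta|}{|z-z_\eta|}\,\rd\nu(\eta),
\]
is subharmonic in $\Omega$. We claim that $W\le2$ there. Let $z\in\Omega$. If $|\eta|\ge|y|/2$, then $x<h(|\eta|)$, and the integrand is at most $0$. If $|\eta|<|y|/2$, then $|z-z_\eta|\ge|\eta|$, and the integrand is at most
\[
\frac{2h(|\eta|)}{|\eta|}\le\frac{2}{(1+N(|\eta|))^{2}}.
\]
The claim follows from \eqref{eq:N}.

Thus $u$ is bounded above in $\Omega$. At a boundary point $z\ne0$, the hypothesis $v\le K/x$ and \eqref{eq:k} bound its upper limit by
\begin{equation}\label{eq:bdry}
\log\frac{2e^2K\gamma}{R}+2\log^+\frac{R}{|y|}+2\log\big(1+N(|y|/2)\big).
\end{equation}

\emph{A harmonic majorant.}
Let $\varphi(z):=1/R-1/z$. By \eqref{eq:k}, $\Re\varphi>0$ on $\overline\Omega\setminus\{0\}$. On $\partial\Omega\setminus\{0\}$ we also have $|\varphi|\ge|y|/|z|^2\ge1/(2|y|)$. The functions
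\[
H_r:=\log|1+12r\varphi|,\qquad0\le r\le R,
\]
are therefore harmonic and nonnegative in $\Omega$, and $H_r\ge\log^+(6r/|y|)$ on the boundary. In particular $H_r\ge1$ there when $r\ge|y|/2$.

Let $\mu$ be the positive measure $-\rd\log(1+N(r))$ on $[0,R]$. Then
\[
H:=\log\frac{2e^2K\gamma}{R}+2H_R+2\log(1+N(R))+2\int_0^RH_r\,\rd\mu(r)
\]
is harmonic and bounded below in $\Omega$, and it dominates \eqref{eq:bdry} on $\partial\Omega\setminus\{0\}$. Since $u-H$ is bounded above, the maximum principle applies with the two exceptional points $0$ and $\infty$. It gives $u\le H$ in $\Omega$.

For $|z|\ge R$ we have $H_r\le24r/R$. Integration by parts shows that
\[
\log(1+N(R))+\frac1R\int_0^Rr\,\rd\mu(r)=\cL .
\]
Consequently
\begin{equation}\label{eq:u}
u(z)\le\log\frac{CK\gamma}{R}+48\,\cL,\qquad z\in\Omega,\quad|z|\ge R .
\end{equation}

\emph{Returning to $v$.}
For $z\in\Omega$ with $|z|\ge R$, we have
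\[
-W(z)\le\int\log\Big(1+\frac{2h(|\eta|)}{|z-i\eta|}\Big)\rd\nu(\eta).
\]
The set where $|z-i\eta|\ge R/(2\gamma)$ contributes at most $4$, by \eqref{eq:N}. On the remaining set $|\eta|\ge R/2$, so the density of $\nu$ is at most $\gamma/R$. Since $h\le R/\gamma$, that set contributes at most $\int_{-1/2}^{1/2}\log(1+2/|\xi|)\,\rd\xi$. Hence $-W(z)\le C$, and \eqref{eq:u} proves the theorem in $\Omega$.

If $z\notin\Omega$ and $|z|\ge R$, then $x\ge R/2$ or $|y|\ge R/2$. In both cases
\[
x\ge k(R/2)\ge\frac{R}{8\gamma(1+N(R/4))^2}\ge\frac{R}{8\gamma}\,e^{-8\cL}.
\]
The bound $v\le K/x$ finishes the proof. \qed

\subsection{Extensions}
Reflecting all poles in a single line or circle gives a pointwise estimate with an explicit constant. It is a quantitative form of \Cref{thm:JL}, valid in every operator norm.

\begin{theorem}\label{thm:DS}
Let $A\in\bC^{n\times n}$ have eigenvalues $\lambda_1,\dots,\lambda_n$, and let $z\notin\spec A$. Suppose that one of the following holds.
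\begin{enumerate}
\item $\Re z\ge0$, and $\norm{(\zeta I-A)^{-1}}\le K/\Re\zeta$ whenever $\Re\zeta>0$.
\item $|z|\ge1$, and $\norm{(\zeta I-A)^{-1}}\le K/(|\zeta|-1)$ whenever $|\zeta|>1$.
\end{enumerate}
Then
\[
\norm{(zI-A)^{-1}}\le2eK\sum_{j=1}^n\frac1{|z-\lambda_j|}\le\frac{2eKn}{\dist(z,\spec A)} .
\]
\end{theorem}

\begin{proof}
Define $h$ by $2h\sum_j|z-\lambda_j|^{-1}=1$. In the first case, let $\Omega=\{\Re\zeta<h\}$ and
\[
b_j(\zeta)=\frac{\zeta-\lambda_j}{\zeta-2h+\bar\lambda_j}.
\]
In the second case, let $r=1+h$, $\Omega=\{|\zeta|<r\}$, and
\[
b_j(\zeta)=\frac{r(\zeta-\lambda_j)}{r^2-\bar\lambda_j\zeta}.
\]
Outside $\Omega$ the resolvent has norm at most $K/h$, so we may assume $z\in\Omega$. The function $(\zeta I-A)^{-1}\prod_jb_j(\zeta)$ is analytic and bounded in $\Omega$, and $|b_j|=1$ on $\partial\Omega$. By the maximum principle, its norm at $z$ is at most $K/h$.

In the two cases respectively,
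\begin{align*}
|z-2h+\bar\lambda_j|&\le|z-\lambda_j|+2(h-\Re z),\\
|r^2-\bar\lambda_jz|&\le|z|\,|z-\lambda_j|+r^2-|z|^2 .
\end{align*}
Both give $|b_j(z)|^{-1}\le1+2h/|z-\lambda_j|$. The product of these factors is at most $e$, so $\norm{(zI-A)^{-1}}\le eK/h$.
\end{proof}

A power-bounded matrix satisfies the resolvent condition in the second case with $K=\sup_{m\ge0}\norm{A^m}$. For such matrices, Davies and Simon \cite{DS}, Zarouf \cite{Zarouf} and Szehr \cite{Szehr} obtained bounds by the distance to the spectrum that grow like $n^{3/2}$. \Cref{thm:DS} replaces this by $n$. That order is optimal, because Davies and Simon showed that the best constant for contractions in the Euclidean norm is $\cot(\pi/4n)$.

\end{document}
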